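# A short proof of Rumin's pinching theorem for heat decay on forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumin showed that heat decay on $k$-forms of a graded nilpotent Lie group is pinched by the weight gaps between $H^k(\mathfrak g)$ and $H^{k+1}(\mathfrak g)$, provided that $H^k(\mathfrak g)$ has a single weight. We prove this directly on the de Rham complex. Both bounds follow from one Cauchy–Schwarz inequality. The proof uses no contracted complex, homotopy invariance theorem, representation theory or subelliptic theory. It also removes the single-weight hypothesis.

## 1. Statement and background

Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ be a real Lie algebra of dimension $n$ with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$, and put $N=\sum_i i\dim\mathfrak g_i$. Let $G$ be its simply connected group. As in [R2], give $G$ a left-invariant metric for which the $\mathfrak g_i$ are orthogonal. We do not assume that $\mathfrak g_1$ generates $\mathfrak g$, or that $G$ has a lattice.

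Give $\mathfrak g_i^*$ weight $i$, and let weights add under exterior products. The cohomology $H^k(\mathfrak g)$ is graded by weight, and is nonzero for $0\le k\le n$ by a theorem of Dixmier [D]. Let $w_k^-$ and $w_k^+$ be its smallest and largest weights.

Fix $0\le k<n$. Let $F(\lambda)$ be the trace at $(e,e)$ of the kernel of the spectral projection $\mathbf 1_{(0,\lambda^2]}(\delta d)$ on $L^2$ $k$-forms. The on-diagonal heat trace on coexact $k$-forms and the Novikov–Shubin exponent are
$$\Theta(t)=\int_0^\infty e^{-t\lambda^2}\,dF(\lambda),\qquad \alpha_k=\liminf_{\lambda\to0}\frac{\log F(\lambda)}{\log\lambda}.$$
If $G$ has a lattice $\Gamma$, then $\operatorname{vol}(\Gamma\backslash G)\,F$ is the usual von Neumann spectral density function.

**Theorem.** *Put*
$$a=\max(1,\;w_{k+1}^--w_k^+),\qquad b=w_{k+1}^+-w_k^-.$$
*Then $a\le b$, and there are $c,C>0$ such that*
$$c\,\lambda^{N/a}\le F(\lambda)\le C\lambda^{N/b}\qquad(0<\lambda\le1),$$
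$$c\,t^{-N/(2a)}\le\Theta(t)\le C\,t^{-N/(2b)}\qquad(t\ge1).$$
*In particular, $a\le N/\alpha_k\le b$.*

**Corollary.** *Suppose that $\mathfrak g_1$ generates $\mathfrak g$ and $n\ge2$. Let $m^-$ and $m^+$ be the smallest and largest weights in a minimal set of homogeneous relations presenting $\mathfrak g$ as a quotient of the free Lie algebra on $\mathfrak g_1$. Then*
$$2\le m^-\le N/\alpha_1+1\le m^+\le s+1.$$

### Previous results

The case of functions is due to Varopoulos [V]. Forms on Heisenberg groups were studied by Lott [L] and Schubert [S]. The Theorem under the hypothesis $w_k^-=w_k^+$, and the Corollary, are due to Rumin. They form the main result of [R2] (Theorem 3.13 and Corollary 3.15); see also [R1] and [R3]. For Carnot groups, Pansu and Rumin [PR] showed that the same numbers $a$ and $b$, with mixed weights allowed, control $\ell^{q,p}$ cohomology.

Rumin's proof is the only one I know. In [R2] it has five steps:

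1. Construct the contracted complex $(E_0,d_c)$ and a homotopy equivalence with the de Rham complex.
2. Transfer the spectral problem by the Gromov–Shubin invariance of near-cohomology [GS], using a spectral cut-off because the homotopies are unbounded.
3. Define dimensions for groups without lattices, by Plancherel theory or by a tiling.
4. Rescale the contracted complex. This uses the single-weight hypothesis.
5. Show that $d_c\ne0$ by considering the length of a resolution.

### What is new

The proof below does without steps 1, 2 and 5, and replaces step 3 by a standard lemma of a few lines. The main new idea is to avoid one large dilation in the upper bound. We dilate by the factor $2$, project back onto a spectral subspace, and repeat. At a fixed dilation factor it suffices to know that low-energy forms take values within $O(\lambda^\varepsilon)$ of $H^\bullet(\mathfrak g)$, for *some* $\varepsilon>0$. The errors sum geometrically, so nothing is lost in the exponent.

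The argument is the same for mixed weights, a case of the Theorem that I have not found in the literature. The refinements under additional hypotheses in [R2, §5] are separate results and are not treated here.

Several ingredients are borrowed. Comparing dimensions by an injective projection is the usual min–max argument [GS]. The weight-by-weight correction in Lemma 3 is the elementary step behind Rumin's retraction. Pairing with test forms occurs in [PR], and the bound (4) in [R4]. Cartan's formula is combined with the nilpotency of $\operatorname{ad}X$, inside irreducible representations, in [R2, Theorem 5.2]. Lemma 4 is a quantitative form of that idea, and a relative of Blanc's vanishing theorem [B].

## 2. Preliminaries

### Forms

Using left translations, we view forms as functions $G\to\Lambda=\Lambda^\bullet\mathfrak g^*$. An element $X\in\mathfrak g$ acts on the coefficients as a left-invariant vector field. Since $G$ is unimodular, $X^*=-X$. Let $(X_i)$ be an orthonormal basis of homogeneous vectors, with dual basis $(\theta^i)$. Then
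$$d=d_0+\sum_i\theta^i\wedge X_i,\qquad \delta=\delta_0-\sum_i\iota_{X_i}X_i. \tag{1}$$
Here $d_0$ is the Lie algebra differential and $\delta_0=d_0^*$. Both are constant matrices that preserve weight. The first sum in (1) strictly raises weight, and the second strictly lowers it.

Let $\mathcal H=\ker d_0\cap\ker\delta_0\cong H^\bullet(\mathfrak g)$, and let $\pi$ be the orthogonal projection of $\Lambda$ onto $\mathcal H$. In each degree and weight,
$$\ker d_0=\mathcal H\oplus\operatorname{im}d_0,\qquad \ker\delta_0=\mathcal H\oplus\operatorname{im}\delta_0 .$$

### Spectral subspaces

Unmarked norms and inner products are those of $L^2$. Let $E_\lambda$ be the range of $\mathbf 1_{[0,\lambda^2]}(\Delta)$ on forms of all degrees. Let $Z$ be the space of closed $L^2$ $k$-forms, and $Z^\perp$ its orthogonal complement among $k$-forms. Write $\Pi$ and $P_\lambda$ for the orthogonal projections onto $Z^\perp$ and $L_\lambda=E_\lambda\cap Z^\perp$.

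We use two textbook facts about the Hodge Laplacian.

First, on a complete manifold $\Delta$ is essentially self-adjoint, its quadratic form is $\|du\|^2+\|\delta u\|^2$, and its spectral projections commute with $d$ and $\delta$ [G, C]. Thus $P_\lambda=\mathbf 1_{(0,\lambda^2]}(\delta d)$. For $u\in E_\lambda$ we have $du\in E_\lambda$ and $\|du\|,\|\delta u\|\le\lambda\|u\|$. Forms in $Z^\perp$ are coclosed, so the spectral theorem gives
$$\|\Pi u\|\le\|P_\lambda u\|+\lambda^{-1}\|du\| \tag{2}$$
for every $k$-form $u$ with $u,du\in L^2$.

Second, let $D$ be a left-invariant differential operator. Interior elliptic regularity gives $m$ and $C$ such that
$$|Du(x)|^2\le C\int_{B(x,1)}\big(|u|^2+|\Delta^mu|^2\big).$$
By invariance, $C$ is independent of $x$. Forms in $E_\lambda$ are therefore smooth, and taking the integral and the supremum over $x$ gives
$$\|Du\|+\|Du\|_\infty\le C_D(1+\lambda^{2m})\|u\|\qquad(u\in E_\lambda). \tag{3}$$
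In particular, all left-invariant derivatives of such forms lie in $L^2$, so we may integrate by parts freely.

### Dimension

Call a closed left-invariant subspace $L\subset L^2(G;\Lambda)$ *admissible* if its elements are continuous and satisfy $\|u\|_\infty\le C\|u\|$. For an orthonormal basis $(u_j)$ of $L$, put
$$\dim_GL=\sum_j|u_j(e)|^2 .$$
This is the squared Hilbert–Schmidt norm of the evaluation map $\mathrm{ev}_e:L\to\Lambda$. It is finite and independent of the basis, and it equals the trace at $(e,e)$ of the kernel of the projection onto $L$.

By (3), $L_\lambda$ is admissible, and $F(\lambda)=\dim_GL_\lambda<\infty$. On $L_\lambda$ we have $\|u\|_\infty\le F(\lambda)^{1/2}\|u\|$. By duality,
$$\|P_\lambda f\|\le F(\lambda)^{1/2}\|f\|_{L^1}\qquad(f\in L^1\cap L^2). \tag{4}$$

The next lemma is standard; compare [A].

**Lemma 1.** *Let $L$ and $L'$ be admissible. If there is a bounded injective operator $L\to L'$ commuting with left translations, then $\dim_GL\le\dim_GL'$.*

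*Proof.* Polar decomposition gives an isometry $U:L\to L'$ commuting with left translations. Its kernel
$$K(x,y)=\mathrm{ev}_x\,U\,\mathrm{ev}_y^*=\sum_j(Uu_j)(x)\otimes u_j(y)$$
satisfies $K(x,e)=K(e,x^{-1})$. Haar measure is invariant under inversion, so Parseval's identity gives
$$\dim_GL=\int|K(x,e)|^2dx=\int|K(e,y)|^2dy=\sum_j|Uu_j(e)|^2\le\dim_GL'.\qquad\square$$

## 3. The scaling inequality

Let $h_r$ be the automorphism of $G$ that acts by $r^i$ on $\mathfrak g_i$. Let $W$ multiply the weight-$q$ part of $\Lambda$ by $q$. The operator
$$(V_ru)(x)=r^{N/2}u(h_rx),$$
which acts only on coefficients, is unitary and commutes with $W$. The normalized pull-back of forms is
$$T_r=r^{N/2}h_r^*=V_r\,r^W .$$

**Lemma 2.** *Let $u$ be a $k$-form with $u,du\in L^2$, and let $v\in Z^\perp$. For all $r,\mu>0$,*
$$|\langle u,v\rangle|\le\|r^{-W}v\|\,\Big(\|P_\mu T_ru\|+\mu^{-1}\|r^Wdu\|\Big). \tag{$*$}$$

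*Proof.* The operator $T_r$ commutes with $d$ and maps $Z$ onto $Z$. Hence $(T_r^{-1})^*=V_rr^{-W}$ preserves $Z^\perp$, and
$$\langle u,v\rangle=\langle T_ru,\,V_rr^{-W}v\rangle=\langle\Pi T_ru,\,V_rr^{-W}v\rangle .$$
Apply Cauchy–Schwarz and (2), noting that $\|dT_ru\|=\|r^Wdu\|$. $\square$

For the lower bound we fix $u$ and $v$ and let $r\to0$. For the upper bound we fix $r=2$ and take $u=v\in L_\lambda$.

## 4. The lower bound

Put $p=w_k^+$. A subscript $q$ on a form denotes its component of weight $q$.

**Lemma 3.** *There are smooth compactly supported $k$-forms $u$ and $v$ with $\langle u,v\rangle>0$ such that:*

- *$v$ lies in $Z^\perp$ and has weights $\le p$;*
- *$u$ has weights $\ge p$, and $du$ has weights $\ge p+a$.*

*Proof.* Choose a nonzero $\omega\in\mathcal H$ of degree $k$ and weight $p$. As a left-invariant form, $\omega$ is closed and coclosed. Since $k<n$ and $G$ is diffeomorphic to $\mathbb R^n$, the Poincaré lemma applied to $*\omega$ gives $\omega=\delta\eta$ for a smooth $\eta$.

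Start with $v=\delta(\chi\eta)$, where $\chi\in C_c^\infty(G)$ equals $1$ near $e$. Then $v=\omega$ near $e$. Suppose that the highest weight $q$ of $v$ exceeds $p$. The weight-$q$ part of $\delta v=0$ reads $\delta_0v_q=0$. Since $H^k(\mathfrak g)$ has no weight $q$, we can write $v_q=\delta_0\zeta$, where $\zeta$ has weight $q$ and is obtained from $v_q$ by a constant matrix. In particular, $\zeta$ has compact support and vanishes near $e$. Replacing $v$ by $v-\delta\zeta$ lowers the highest weight.

After finitely many steps, $v$ has weights $\le p$ and still equals $\omega$ near $e$. It is $\delta$ of a compactly supported form, so it lies in $Z^\perp$.

Now let $\varphi(x)=\langle v(x),\omega\rangle_\Lambda$, so that $\varphi(e)\ne0$, and start with $u=\varphi\,\omega$. Then $du=d\varphi\wedge\omega$ has weights $\ge p+1$. Suppose that the lowest weight $q$ of $du$ is less than $w_{k+1}^-$. The weight-$q$ part of $d(du)=0$ reads $d_0(du)_q=0$. As before, $(du)_q=d_0\zeta$ with $\zeta$ smooth, compactly supported and of weight $q>p$. Replacing $u$ by $u-\zeta$ raises the lowest weight of $du$.

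After finitely many steps, $du$ has weights $\ge\max(p+1,w_{k+1}^-)=p+a$. The corrections to $u$ have weights $>p$, so they are orthogonal to $v$. Hence $\langle u,v\rangle=\int\varphi^2>0$. $\square$

For these forms and $r\le1$,
$$\|r^{-W}v\|\le r^{-p}\|v\|,\qquad \|T_ru\|_{L^1}\le r^{p-N/2}\|u\|_{L^1},\qquad \|r^Wdu\|\le r^{p+a}\|du\| .$$
Insert these bounds and (4) into $(*)$, with $\mu=\lambda$. For a constant $C\ge1$ we get
$$1\le C\big(r^{-N/2}F(\lambda)^{1/2}+r^a/\lambda\big).$$
Given $\lambda\le1$, choose $r$ with $r^a=\lambda/(2C)$. Then
$$F(\lambda)\ge\frac{r^N}{4C^2}=c\,\lambda^{N/a}. \tag{5}$$

## 5. The upper bound

**Lemma 4.** *There are $C,\varepsilon>0$ such that $\|u-\pi u\|\le C\lambda^\varepsilon\|u\|$ for all $0<\lambda\le1$ and $u\in E_\lambda$.*

*Proof.* Let $\mathcal A$ be the algebra of left-invariant differential operators on forms. It is generated by $\mathfrak g$ and the constant matrices, and each element of $\mathfrak g$ commutes with each constant matrix.

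Call $D\in\mathcal A$ *small* if there are $C,\varepsilon>0$ such that $\|Du\|\le C\lambda^\varepsilon\|u\|$ for all $0<\lambda\le1$ and $u\in E_\lambda$. The small operators form a vector space containing $d$ and $\delta$. They obey two rules.

(i) *If $D$ is small and $B\in\mathcal A$, then $BD$ is small.* Indeed, by (3),
$$\|BDu\|^2=\langle Du,B^*BDu\rangle\le C\|Du\|\,\|u\|.$$

(ii) *If $D^*D=D_1+D_2^*$ with $D_1$ and $D_2$ small, then $D$ is small.* Indeed,
$$\|Du\|^2=\langle D_1u,u\rangle+\langle u,D_2u\rangle.$$

We show by descending induction on $j$ that every $X\in\mathfrak g_j$ is small. Let $J$ be the left ideal of $\mathcal A$ generated by $\mathfrak g_{>j}=\bigoplus_{i>j}\mathfrak g_i$, so that $J=0$ when $j=s$. By the induction hypothesis and (i), all elements of $J$ are small. Since $\mathfrak g_{>j}$ is an ideal of $\mathfrak g$, the ideal $J$ is two-sided. By (1),
$$[d,X]=\sum_i\theta^i\wedge[X_i,X]\in J.$$

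The Lie derivative $\mathcal L=d\iota_X+\iota_Xd$ commutes with $d$. By (1), it equals $X+A$, where $A=d_0\iota_X+\iota_Xd_0$ is a constant matrix that lowers weight by $j$. Choose a power of two $m\ge2$ with $A^m=0$. Since $X$ and $\mathcal L$ commute, expanding $(X-\mathcal L)^m=0$ gives $X^m=\mathcal LB$, where $B$ is a polynomial in $X$ and $\mathcal L$. Both $X$ and $\mathcal L$ commute with $d$ modulo $J$, so $[d,B]\in J$. Now
$$X^m=\iota_XdB+d\iota_XB=\big(\iota_XB\,d+\iota_X[d,B]\big)+\big(B^*\iota_X^*\,\delta\big)^* .$$
Both operators in parentheses are small by (i). Since $X^*=-X$, rule (ii) shows that $X^{m/2}$ is small. Repeated use of (ii), with $D_2=0$, halves the exponent until we reach $X$. This completes the induction.

By (1) and (i), the matrices $d_0$ and $\delta_0$ are small, and hence so is $\delta_0d_0+d_0\delta_0$. This symmetric matrix has kernel $\mathcal H$, so $1-\pi$ is a left multiple of it. Thus $1-\pi$ is small. $\square$

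**Lemma 5.** *There are $C,\varepsilon>0$ such that, for $0<\lambda\le1$,*
$$2^NF(\lambda)\le F\big(2^b\lambda(1+C\lambda^\varepsilon)\big).$$

*Proof.* Let $u\in L_\lambda$ be nonzero. Both $u$ and $du$ lie in $E_\lambda$. The form $\pi u$ has weights $\ge w_k^-$, and $\pi\,du$ has weights $\le w_{k+1}^+$. Since $2^{\pm W}$ are fixed matrices, Lemma 4 gives
$$\|2^{-W}u\|\le2^{-w_k^-}(1+C_1\lambda^\varepsilon)\|u\|,\qquad \|2^Wdu\|\le2^{w_{k+1}^+}(1+C_1\lambda^\varepsilon)\,\lambda\|u\| .$$
Put $C=(1+C_1)^2$ and $\mu=2^b\lambda(1+C\lambda^\varepsilon)$. Then
$$\mu^{-1}\|2^{-W}u\|\,\|2^Wdu\|<\|u\|^2 .$$
So $(*)$, with $v=u$ and $r=2$, forces $P_\mu T_2u\ne0$.

Thus the bounded left-invariant operator $P_\mu2^W$ maps $V_2L_\lambda$ injectively into $L_\mu$. The space $V_2L_\lambda$ is admissible, because $h_2$ is an automorphism. Its dimension is $2^NF(\lambda)$, because $V_2$ is unitary and $(V_2u)(e)=2^{N/2}u(e)$. Lemma 1 finishes the proof. $\square$

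We now iterate. Put $b'=\max(b,\tfrac12)$; we will see that $b'=b$. Since $F$ is nondecreasing, Lemma 5 also holds with $b'$ in place of $b$. Given $0<\lambda\le1$, define
$$\lambda_0=\lambda,\qquad\lambda_{j+1}=2^{b'}\lambda_j(1+C\lambda_j^\varepsilon),$$
and let $m$ be the first index with $\lambda_m>1$. Then $\lambda_m\le R:=2^{b'}(1+C)$.

For $j<m$ we have $\lambda_j\le2^{-b'(m-1-j)}$, so $\sum_{j<m}\lambda_j^\varepsilon\le(1-2^{-b'\varepsilon})^{-1}$. Hence
$$1<\lambda_m=2^{b'm}\lambda\prod_{j<m}(1+C\lambda_j^\varepsilon)\le C'\,2^{b'm}\lambda,$$
with $C'$ independent of $\lambda$. Applying Lemma 5 $m$ times gives
$$F(\lambda)\le2^{-Nm}F(\lambda_m)\le F(R)\,(C'\lambda)^{N/b'} .$$
Comparison with (5) as $\lambda\to0$ shows that $b'\ge a\ge1$. Therefore $b'=b\ge a$, and both bounds on $F$ are proved.

## 6. Heat decay and relations

*End of the proof of the Theorem.* By (3), $F$ grows at most polynomially. So for some $M\ge N/b$ we have $F(\lambda)\le C(\lambda^{N/b}+\lambda^M)$ for all $\lambda>0$. Integration by parts gives
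$$\Theta(t)=\int_0^\infty e^{-y}F\big(\sqrt{y/t}\,\big)\,dy .$$
For $t\ge1$ this is at most $Ct^{-N/(2b)}$. Restricting the integral to $y\ge1$ and using (5) gives
$$\Theta(t)\ge e^{-1}F(t^{-1/2})\ge c\,t^{-N/(2a)}.\qquad\square$$

*Proof of the Corollary.* The space $H^1(\mathfrak g)=(\mathfrak g/[\mathfrak g,\mathfrak g])^*=\mathfrak g_1^*$ has weight $1$. Let $\mathfrak f$ be the free Lie algebra on $\mathfrak g_1$, and let $\mathfrak n\subset[\mathfrak f,\mathfrak f]$ be the kernel of the natural map $\rho:\mathfrak f\to\mathfrak g$. A minimal set of homogeneous relations is a lift of a homogeneous basis of $\mathfrak n/[\mathfrak f,\mathfrak n]$.

We recall the proof of Hopf's formula. A $2$-cocycle $\sigma$ defines a central extension of $\mathfrak g$, to which $\rho$ lifts because $\mathfrak f$ is free. So there is a unique linear form $\ell$ on $[\mathfrak f,\mathfrak f]$ with
$$\ell([x,y])=\sigma(\rho x,\rho y),$$
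and it vanishes on $[\mathfrak f,\mathfrak n]$. Conversely, any $\ell$ vanishing on $[\mathfrak f,\mathfrak n]$ defines a cocycle by this formula. The cocycle is exact precisely when $\ell$ factors through $\rho$, that is, when $\ell$ vanishes on $\mathfrak n$. Hence
$$H^2(\mathfrak g)\cong(\mathfrak n/[\mathfrak f,\mathfrak n])^*,$$
compatibly with weights, and $w_2^\pm=m^\pm$.

The ideal $\mathfrak n$ has weights $\ge2$ and contains every element of weight $>s$. So $[\mathfrak f,\mathfrak n]$ contains every element of weight $>s+1$, and $2\le m^-\le m^+\le s+1$. Now apply the Theorem with $k=1$, for which $a=m^--1$ and $b=m^+-1$. $\square$
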